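\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem{exam}{Example}

\begin{document}
\allowdisplaybreaks
\begin{frontmatter}

\title{From atomistic model to the nonlocal Peierls--Nabarro model and the Peierls stress of wide dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Peierls--Nabarro (PN) theory predicts that the stress needed to move a dislocation decays exponentially with the width of its core. We prove this law, and correct its prefactor, for straight edge and screw dislocations in an atomistic model of two harmonic half-crystals coupled through a $\gamma$-surface. We first show that the atomistic dislocation solutions converge to the solution of the nonlocal PN equation, with an explicit first-order correction. For every nondegenerate $\gamma$-surface that is a trigonometric polynomial, we then obtain an asymptotic formula for the Peierls stress. Its exponent is set by the complex singularities of the PN solution. Its prefactor contains a power of the core width that depends on the lattice and is absent from the classical formula. For a screw dislocation of half-width $1/\e$ in the square lattice with the sinusoidal force law, the Peierls stress is asymptotic to $C\e^{\pi}e^{-2\pi/\e}$ with $C>0$.
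\end{abstract}

\end{frontmatter}

\section{Introduction}

A crystal deforms plastically by the glide of dislocations, and the lattice opposes this glide even when it is otherwise perfect. The shear stress needed to overcome this resistance is the Peierls stress. To estimate it, Peierls \cite{Peierls} and Nabarro \cite{Nabarro} cut the crystal along the slip plane, treated both halves as linear elastic continua, and joined them by a sinusoidal force law. The resulting Peierls--Nabarro (PN) model is a nonlocal equation for the disregistry across the slip plane. The best known prediction of the theory is that the Peierls stress decreases exponentially with the width of the core. This is the standard explanation of why crystals can yield far below their ideal strength.

The prediction does not follow from the PN equation, which is translation invariant and has no Peierls stress. It is obtained by sliding the continuum profile rigidly over the lattice and summing the misfit energy over the atoms. This step is uncontrolled: the lattice changes the profile by a power of the inverse width, while the quantity sought is exponentially small. Different summation rules lead to different formulas \cite{Nabarro,Huntington,JD,LKBK}. Later work replaced the sinusoidal law by the $\gamma$-surface \cite{Vitek}, computed the Peierls stress numerically in discrete versions of the model \cite{OKKS,BK,MBW}, and derived a second-derivative lattice correction to the PN equation in a long-wave approximation \cite{Wang}.

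Rigorous results have concerned the dislocation profile. Cabr\'e and Sol\`a-Morales \cite{CSM} proved existence and uniqueness for the PN equation. Fino, Ibrahim and Monneau \cite{FIM} obtained the evolutionary PN model from a scalar two-dimensional lattice by viscosity solutions. Hudson and Ortner \cite{HO} constructed stable screw dislocations in an anti-plane lattice model. Luo, Ming and Xiang \cite{LMX}, whose work is our starting point, proved convergence with a rate from an atomistic model to the PN model with $\gamma$-surface for a bilayer; see \cite{YLX} for complex lattices. In a bilayer the half-crystals are single chains and the PN equation is an ordinary differential equation. The center of the dislocation is also fixed there by a constraint, so the lattice resistance does not appear.

For a Frenkel--Kontorova chain, lattice resistance amounts to the splitting of separatrices of the standard map. Its asymptotics were found by Lazutkin and proved by Gelfreich \cite{Gelfreich}; see \cite{KC} for a formal treatment of pinned fronts. That theory relies on a finite-dimensional dynamical system. Between two half-crystals the effective interaction decays only like the inverse square of the distance, and no such system is available. For discrete Schr\"odinger equations with interactions of this range, Jenkinson and Weinstein \cite{JW} proved an exponentially small upper bound on the energy barrier. We know of no earlier proof of the sharp exponent, or of a matching lower bound, for a dislocation between two half-crystals.

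In this paper, we keep the assumptions of Peierls and Nabarro but replace their two continua by harmonic lattices, in which all atoms are free to relax. We show that the dislocation solutions, under all applied stresses, form a single curve, and that they converge to the PN solution. We then determine the stress along this curve. For the sinusoidal law and a half-width of $1/\e$ lattice spacings, the classical calculation gives $4\pi e^{-2\pi/\e}$ in our units. We prove that the Peierls stress is
\begin{equation}\label{eq:intro}
\sigma_{\rm P}=C\,\e^{2\pi\beta}e^{-2\pi/\e}\,(1+o(1)),\qquad C>0,
\end{equation}
where $\beta$ is the first lattice correction to the surface stiffness of the half-crystals. Thus the exponential law is correct, but for $\beta\neq0$ the classical prefactor is wrong by an unbounded factor. For a screw dislocation in the square lattice, $2\pi\beta=\pi$. We obtain the corresponding formula for every nondegenerate trigonometric polynomial $\gamma$-surface, which is the form commonly fitted to first principles data. We assume neither a symmetry of the $\gamma$-surface nor a maximum principle for the lattice, so edge dislocations are included.

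The proof follows the scheme of consistency, stability and a fixed point argument used in \cite{LMX}, but consistency is needed beyond all orders. We construct a band-limited profile that satisfies the lattice equation for wave numbers well beyond the first Brillouin zone. The square of its residual is negligible, so the Peierls stress is given by one Fourier coefficient. To evaluate it, we continue the profile into the complex plane. There the nonlocal equation becomes an evolution equation in the imaginary direction, and the singularities of the PN solution are its blow-up points. Near each of them the profile is described by the same inner equation. Its inverse Laplace transform is a Volterra equation with a nonnegative kernel, which shows that the constant in \eqref{eq:intro} is not zero. Several of these ideas have predecessors. Complex matching goes back to Lazutkin \cite{Gelfreich}, Volterra equations in the wave number appear in the formal method of Akylas and Yang \cite{AY}, and Borel transforms and sign arguments were used for Stokes constants of maps in \cite{HM,Suris}. Toland \cite{Toland} classified the bounded solutions of the sinusoidal PN equation through its relation to the Benjamin--Ono equation, which Amick and Toland \cite{AT} had reduced to a complex ordinary differential equation.

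Section 2 describes the models and states the results. Section 3 reduces the atomistic model to the slip plane and solves the inner equation. Section 4 treats the stability and the complex singularities of the PN solution. Consistency is proved in Section 5 and atomistic stability in Section 6. Section 7 completes the proofs. The appendix computes the constants in the examples.

\section{Models and main results}

We consider a straight dislocation, so each lattice site represents a column of atoms parallel to the dislocation line.

\subsection{Atomistic model}

Each half-crystal consists of rows $j=0,1,2,\ldots$ parallel to the slip plane, with sites $n\in\Z$ at unit spacing. The displacements $u^\pm_{n,j}$ in the upper and lower halves have one, two or three components. Their elastic energies are $\frac12Q^\pm[u^\pm]$, where
\[
Q^\pm[u]=\sum_{n\in\Z}\sum_{j\ge0}q^\pm(u_{n+\cdot,j},u_{n+\cdot,j+1})
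\]
and $q^\pm$ is a real quadratic form in finitely many differences of displacements in two adjacent rows. The two halves need not be alike. We scale the displacements so that the Burgers vector is $2\pi\mathbf e$ with $|\mathbf e|=1$. The disregistry is $\phi_n=\mathbf e\cdot(u^+_{n,0}-u^-_{n,0})$. Under a resolved shear stress $\sigma$, the formal total energy is
\begin{equation}\label{eq:energy}
E_{\rm a}[u]=\frac12Q^+[u^+]+\frac12Q^-[u^-]+\sum_{n\in\Z}\big(\e\gamma(\phi_n)-\sigma\phi_n\big),
\end{equation}
where $\e\gamma$ is the $2\pi$-periodic $\gamma$-surface. For a screw dislocation, $\e\gamma$ is the interaction energy of two facing columns, that is, the pair potential summed along them.

An equilibrium is a critical point of $E_{\rm a}$ under finitely supported variations whose nearest neighbor differences are square summable along each row, uniformly in the row. A dislocation is imposed by requiring that, for some constant $c$,
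\begin{equation}\label{eq:bc}
\sum_{n\le0}|\phi_n-c|^2+\sum_{n>0}|\phi_n-c-2\pi|^2<\infty .
\end{equation}

The half-crystals can be eliminated exactly. Let $Q^\pm_k$ be the value of $Q^\pm$ per unit length on waves $u_je^{-ikn}$. Define the Hermitian surface stiffness matrix $S^\pm_k$ by $\langle S_k^\pm u_0,u_0\rangle=\min Q_k^\pm[u]$, where the minimum is over square summable $(u_j)$ with $u_0$ given. Set
\[
\ell(k)=\Big(\langle (S_k^+)^{-1}\mathbf e,\mathbf e\rangle+\langle (S_k^-)^{-1}\mathbf e,\mathbf e\rangle\Big)^{-1}=\sum_{l\in\Z}\ell_le^{-ikl},
\qquad (T\phi)_n=\sum_{l\in\Z}\ell_l\phi_{n+l}.
\]
By Proposition \ref{prop:reduction}, the equilibrium conditions are equivalent to
\begin{equation}\label{eq:lattice}
T\phi+\e\gamma'(\phi)=\sigma .
\end{equation}
The same proposition shows that $\ell$ is smooth on $[0,2\pi]$, with $\ell(0)=0$ and $\ell'(0+)>0$. We choose the unit of energy, and define $\beta$, so that
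\begin{equation}\label{eq:beta}
\ell(k)=|k|+\beta k^2+O(|k|^3).
\end{equation}

\subsection{Peierls--Nabarro (PN) model}

Replacing $\ell(k)$ by $|k|$ gives the PN equation
\begin{equation}\label{eq:PN}
|D|\phi_0+\gamma'(\phi_0)=0,\qquad \phi_0(-\infty)=0,\quad\phi_0(0)=\pi,\quad\phi_0(+\infty)=2\pi,
\end{equation}
where $|D|=(-\partial_x^2)^{1/2}$. We use the following result of Cabr\'e and Sol\`a-Morales \cite[Theorems 1.2 and 1.6]{CSM}. Under Assumption A2 below, \eqref{eq:PN} has exactly one solution with positive derivative. It is smooth, and
\begin{equation}\label{eq:decay}
0<\psi(x)\le \frac{C}{1+x^2},\qquad \psi:=\phi_0' .
\end{equation}
We write $\cL=|D|+\gamma''(\phi_0)$. The first lattice correction $\phi_1$ is the $H^1$ solution of
\begin{equation}\label{eq:phi1}
\cL\phi_1=\beta\phi_0'',\qquad \int_\R\phi_1\psi\dd x=0,
\end{equation}
which exists and is unique by Proposition \ref{prop:PNstab}. The symbols $\phi_0$ and $\phi_1$ always denote these two functions, never entries of a sequence.

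\subsection{Weak interplanar interaction and rescaling}

For small $\e$ the core covers about $1/\e$ sites, and the variable of the PN model is $x=\e n$. With $T_\e=\e^{-1}T$, Eq.~\eqref{eq:lattice} becomes
\begin{equation}\label{eq:scaled}
T_\e\phi+\gamma'(\phi)=\sigma/\e .
\end{equation}
For comparison we recall the classical calculation, in the form given in \cite{JD}. If $\gamma=1-\cos\phi$, then $\phi_0=\pi+2\arctan x$, and Poisson summation gives
\[
\e\sum_n\gamma\big(\phi_0(\e(n-s))\big)=2\pi+4\pi e^{-2\pi/\e}\cos2\pi s+\cdots .
\]
The largest slope in $s$, divided by the length $2\pi$ of the Burgers vector, is the classical value $4\pi e^{-2\pi/\e}$.

\subsection{Main results}

{\bf Assumptions}
\begin{enumerate}
\item[A1] (stable half-crystals) There is $C$ such that, for all finitely supported $u$,
\[
\sum_{n,j}\big(|u_{n+1,j}-u_{n,j}|^2+|u_{n,j+1}-u_{n,j}|^2\big)\le CQ^\pm[u].
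\]
\item[A2] ($\gamma$-surface) $\gamma$ is smooth and $2\pi$-periodic, $\gamma(0)=0$, $\gamma>0$ outside $2\pi\Z$, and $\gamma''(0)>0$.
\item[A3] (finitely many harmonics) $\gamma$ is a trigonometric polynomial of degree $m$.
\end{enumerate}
Assumptions A1 and A2 are in force throughout. Assumption A3 is used only where stated. The following examples satisfy A1; see the appendix.

\begin{exam}[screw dislocation]\label{ex:screw}
For anti-plane displacements of the square lattice with nearest neighbor springs, $\beta=1/2$.
\end{exam}
\begin{exam}[edge dislocation]\label{ex:edge}
For in-plane displacements of two triangular half-lattices with nearest neighbor springs, bounded by close-packed rows parallel to $\mathbf e$, $\beta=\sqrt3/2$.
\end{exam}

{\bf Notations}
Constants $C$, and those implied by $O(\cdot)$ and $\asymp$, do not depend on $\e$ or on the position $s$ of the dislocation. We write $f(x)=\int\hat f(\xi)e^{-i\xi x}\dd\xi$ and $D=i\partial_x$. Then $D$ has symbol $\xi$, $\widehat{fg}=\hat f*\hat g$, and $D=\partial_y$ on holomorphic functions of $z=x+iy$. The Hilbert transform is $\cH=i\sgn D$, so that $|D|f=\cH f'$. The norm of $L^2(\R)$ is $\|\cdot\|$.

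For sequences we set $\nabla\phi_n=\phi_{n+1}-\phi_n$. The space $L^p_\e$ has norm $(\e\sum_n|f_n|^p)^{1/p}$, and for $p=2$ we write $\|\cdot\|_\e$ and $\langle\cdot,\cdot\rangle_\e$. The samples of a function $f$ centered at $s\in\R$ are
\[
[f]_s=\big(f(\e(n-s))\big)_{n\in\Z}.
\]

Fix $c_0>0$ with $\gamma''>0$ on $[-c_0,c_0]$, and let $\rho>0$. A \emph{dislocation solution} is a real solution of \eqref{eq:bc} and \eqref{eq:lattice} with $|c|\le c_0$ that either is nondecreasing or satisfies $\|\phi-[\phi_0]_s\|_\infty\le\rho$ for some $s$. The \emph{Peierls stress} $\sigma_{\rm P}$ is the supremum of $|\sigma|$ over all dislocation solutions. A solution is \emph{stable} if $T+\e\gamma''(\phi)$ is coercive on $L^2_\e$; it is then a strict local minimizer of \eqref{eq:energy}. It is \emph{unstable} if this operator has a negative direction. At zero stress, the energy difference between two disregistries satisfying \eqref{eq:bc} with $c=0$ is
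\begin{equation}\label{eq:Ediff}
E[\tilde\phi]-E[\phi]=\sum_n\Big(\tfrac12(\tilde\phi-\phi)_n\,\big(T(\tilde\phi+\phi)\big)_n+\e\gamma(\tilde\phi_n)-\e\gamma(\phi_n)\Big).
\end{equation}

Two sets of constants enter the formula for $\sigma_{\rm P}$. The first depends only on the half-crystals. Let $W$ be the continuous solution on $[0,2\pi]$ of
\begin{equation}\label{eq:W}
\begin{gathered}
kW(k)=\int_0^{\min(k,\pi)}\frac{k'}{\ell(k')}\,W(k')\,W(k-k')\dd k',\\
W(k)=1-\beta k\log k+o(k)\quad(k\downarrow0).
\end{gathered}
\end{equation}
By Lemma \ref{lem:W}, it exists, is unique and is strictly positive.

The second set describes the PN solution under A3. By Proposition \ref{prop:sing}, $\phi_0$ extends holomorphically to a maximal strip $0<\im z<\zeta$ with $0<\zeta<\infty$. On the upper edge it has finitely many singularities $z_j=x_j+i\zeta$, $1\le j\le N$. Put $\Lambda(t)=\log t+c_{\rm E}-1$, where $c_{\rm E}$ is Euler's constant. Then the following limits exist:
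\begin{equation}\label{eq:bj}
b_j=\lim_{t\downarrow0}\Big(-i\,\frac{\phi_1(z_j-it)}{\phi_0'(z_j-it)}-\beta\Lambda(t)\Big).
\end{equation}

{\bf Main results}

\begin{thm}[Existence for atomistic model; Convergence]\label{thm:1}
Suppose that A1--A2 hold and that $\rho$ is sufficiently small. There is $\e_0>0$ such that, for $0<\e<\e_0$, the dislocation solutions and their stresses form one smooth curve $(\phi^s,\sigma(s))$, $s\in\R$. The curve does not depend on $\rho$ and has the following properties.

1. $\phi^{s+1}_n=\phi^s_{n-1}$ and $\sigma(s+1)=\sigma(s)$. Moreover, $\sigma(s)=O(\e^j)$ for every $j$.

2. With $c(s)$ the constant in \eqref{eq:bc},
\[
\big\|\phi^s-[\phi_0+\e\phi_1]_s\big\|_\infty+\big\|\phi^s-c(s)-[\phi_0+\e\phi_1]_s\big\|_\e\le C\e^2 .
\]

3. $\phi^s$ is stable if $\sigma'(s)<0$ and unstable if $\sigma'(s)>0$.

4. $\frac{\mathrm d}{\mathrm ds}E[\phi^s-c(s)]=-2\pi\sigma(s)(1+O(\e))$, and $\sigma$ has a zero.
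\end{thm}

\begin{thm}[Peierls stress]\label{thm:2}
Suppose that A1--A3 hold. Put $\kappa=1/(10m)$ and
\[
\Sigma_\e=\frac{4\pi W(2\pi)}{m^2}\,\e^{2\pi\beta}e^{-2\pi\zeta/\e},\qquad
Z_\e=\sum_{j=1}^Ne^{2\pi b_j+2\pi ix_j/\e}.
\]
Then, as $\e\to0$,
\begin{equation}\label{eq:main}
\sigma(s)=\Sigma_\e\Big(\im\big(Z_\e e^{2\pi is}\big)+O(\e^\kappa)\Big)\quad\text{in }C^1(\R).
\end{equation}
Consequently,
\begin{equation}\label{eq:mainP}
\sigma_{\rm P}=\Sigma_\e\big(|Z_\e|+O(\e^\kappa)\big),\qquad 0<\limsup_{\e\to0}\frac{\sigma_{\rm P}}{\e^{2\pi\beta}e^{-2\pi\zeta/\e}}<\infty .
\end{equation}
A stable dislocation solution exists whenever $|\sigma|\le\Sigma_\e(|Z_\e|-C\e^\kappa)$.
\end{thm}

\begin{cor}[Sinusoidal force law]\label{cor:sine}
If A1 holds and $\gamma=1-\cos\phi$, then
\[
\sigma_{\rm P}=4\pi e^{\pi\beta}W(2\pi)\,\e^{2\pi\beta}e^{-2\pi/\e}\big(1+O(\e^{1/10})\big).
\]
For small $\e$ there are, up to lattice translations, exactly two dislocation solutions at zero stress. One is stable and one is unstable. The Peierls barrier, which is their energy difference, equals $2\sigma_{\rm P}(1+O(\e^{1/10}))$.
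\end{cor}

The power $\e^{2\pi\beta}$ is $\e^\pi$ in Example \ref{ex:screw} and $\e^{\sqrt3\pi}$ in Example \ref{ex:edge}. Both examples have the same PN equation. Hence that equation alone cannot determine the order of magnitude of the Peierls stress.

\begin{rmk}
If $N=1$, then $|Z_\e|$ is a positive constant. If $N\ge2$, the singularities interfere and $Z_\e$ may be small for some $\e$. For those values, \eqref{eq:mainP} gives only an upper bound.
\end{rmk}

\begin{rmk}
The half-crystals enter the analysis of \eqref{eq:lattice} only through part 1 of Proposition \ref{prop:reduction}, so the results hold for any symbol $\ell$ with those properties. Anharmonic interactions, which \cite{LMX} allows in the bilayer, are not covered. Neither are interplanar interactions between sites that do not face each other.
\end{rmk}

\section{Preliminaries}

We first justify the reduced equation.

\begin{prop}[reduction to the slip plane]\label{prop:reduction}
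1. The symbol $\ell$ is even, $2\pi$-periodic, positive on $(0,2\pi)$ and smooth on $[0,2\pi]$. Moreover, $\ell(0)=0$ and $\ell'(0+)>0$.

2. The operator $\cH_{\rm a}$ with symbol $\ell(k)/(e^{-ik}-1)$ is bounded on $L^p_\e$ for $1<p<\infty$ and has a bounded inverse on $L^2_\e$. If $\phi$ satisfies \eqref{eq:bc}, then
\begin{equation}\label{eq:antisym}
T\phi=\cH_{\rm a}\nabla\phi,\qquad \sum_n(T\phi)_n(\phi_{n+1}-\phi_{n-1})=0 .
\end{equation}

3. A sequence satisfying \eqref{eq:bc} is the disregistry of an equilibrium if and only if it solves \eqref{eq:lattice}.
\end{prop}

\begin{proof}
1. Consider one half-crystal and $|k|\le\pi$. On a wave, each difference in $q^\pm$ is a combination of $ku_j$ and $u_{j+1}-u_j$ with coefficients smooth in $k$. Hence, with a Hermitian form $M_k$ smooth in $k$,
\[
Q_k[u]=\sum_{j\ge0}M_k[ku_j,u_{j+1}-u_j]\asymp\sum_{j\ge0}\big(k^2|u_j|^2+|u_{j+1}-u_j|^2\big).
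\]
The lower bound is A1 localized in $k$. For $k\neq0$, $Q_k$ is therefore the form of an invertible block tridiagonal operator, and $S_k^{-1}$ is the corner block of its inverse. So $S_k$ is smooth and periodic outside $2\pi\Z$, and $S_{-k}=\overline{S_k}$. The test sequence $e^{-|k|j}u_0$ and the elementary bound $|k|\sup_j|u_j|^2\le CQ_k[u]$ give $S_k\asymp|k|$. It remains to show that $S_k/k$ is smooth up to $k=0+$.

For a Hermitian matrix $Y$, let
\[
B_{k,Y}[u,w]=M_k[u,w]+2\re\langle Yu,w\rangle+k\langle Yw,w\rangle .
\]
For $k>0$, write $u_{j+1}=u_j+kw_j$. Telescoping $\langle Yu_j,u_j\rangle$ gives
\begin{equation}\label{eq:telescope}
Q_k[u]=k\langle Yu_0,u_0\rangle+k^2\sum_jB_{k,Y}[u_j,w_j].
\end{equation}
Sequences supported at $j=0$ show that $M_0[0,\cdot]$ is positive definite. So for bounded $Y$ and small $|k|$, we have $\min_wB_{k,Y}[u,w]=\langle\mathcal R(k,Y)u,u\rangle$, attained at $w=J(k,Y)u$, with smooth matrices $\mathcal R$ and $J$. Minimizing $Q_k$ one row at a time shows that $\mathcal R(k,S_k/k)=0$ and that the minimizer is $u_j=(1+kJ(k,S_k/k))^ju_0$. It satisfies $k\sum_j|u_j|^2\le C|u_0|^2$.

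Let $Y_0$ be a limit point of $S_k/k$ as $k\downarrow0$, and let $J_0=J(0,Y_0)$. Fatou's lemma gives $\int_0^\infty|e^{tJ_0}u_0|^2\dd t<\infty$, so the eigenvalues of $J_0$ have negative real parts. The derivative $\partial_Y\mathcal R(0,Y_0)X=XJ_0+J_0^*X$ is then invertible. The implicit function theorem gives a smooth $Y(k)$ with $Y(0)=Y_0$ and $\mathcal R(k,Y(k))=0$. For small $k>0$, the matrix $1+kJ(k,Y(k))$ has spectral radius less than one. Hence the sum in \eqref{eq:telescope} has minimum zero, and $S_k=kY(k)$.

2. The symbol of $\cH_{\rm a}$ is smooth and nonzero on $[0,2\pi]$. Its kernel is therefore a multiple of $1/l$ plus a summable sequence. The bounds follow from M.~Riesz's theorem on the discrete Hilbert transform and from Plancherel's theorem. We have $\ell_l=O(l^{-2})$ and $\sum\ell_l=0$, and $\phi_{\cdot+l}-\phi$ has norm $O(|l|^{1/2})$. So $T\phi=\sum_l\ell_l(\phi_{\cdot+l}-\phi)$ converges in $L^2_\e$, and transforming term by term gives the first identity. In Fourier variables, the sum in the second identity is the integral of a bounded odd function against $|\widehat{\nabla\phi}|^2$.

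3. Equilibrium means that the half-crystals carry the surface forces $\pm f\mathbf e$, where $f=\sigma-\e\gamma'(\phi)$. For an equilibrium, $f$ is square summable. For almost every $k$, the transforms of the horizontal differences of $u^\pm$ grow at most linearly in $j$. The inverse of the tridiagonal operator has exponentially decaying entries, so these transforms are the square summable solutions. Thus $\ell\,\widehat{\nabla\phi}=(e^{-ik}-1)\hat f$, which is $f=T\phi$.

Conversely, let $f=T\phi$, and let $\hat u_j^\pm(k)$ be the square summable solutions with forces $\pm\hat f\mathbf e$. Step 1 gives $|k||\hat u^\pm_j|+|\hat u^\pm_{j+1}-\hat u^\pm_j|\le C|\hat f|$. These transforms define compatible differences, and hence an equilibrium. After a translation of one half, its disregistry is $\phi$.
\end{proof}

We let $T_\e$ act on functions by $T_\e f=\e^{-1}\sum_l\ell_lf(\cdot+\e l)$, so that $[T_\e f]_s=T_\e[f]_s$. Suppose that $f'\in L^2$ and that $f$ differs from a step function by an $L^2$ function. The argument of Step 2 then gives
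\begin{equation}\label{eq:Tf}
T_\e f=\frac{\ell(\e D)}{\e|D|}\,|D|f .
\end{equation}
We shall often use the elementary quadrature bounds
\begin{equation}\label{eq:quad}
\Big|\e\sum_nf(\e(n-s))-\int_\R f\dd x\Big|\le\e\|f'\|_{L^1},\qquad \|[f]_s\|_\e\le C\|f\|_{H^1}.
\end{equation}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,3\pi/2]$ and $\chi=0$ on $[7\pi/4,\infty)$. Define
\[
a(k)=\frac{k\chi(k)}{\ell(k)}\quad(k>0),
\]
with $a=0$ where $\chi=0$, and extend $a$ to a real function in $C_c^\infty(\R)$. By \eqref{eq:beta}, $a(0)=1$ and $a'(0)=-\beta$. Write $a(k)=\int K(u)e^{iku}\dd u$ with a Schwartz function $K$, and set
\[
A_\e f(z)=\int K(u)f(z-\e u)\dd u,\qquad Af(\theta)=\int K(u)f(\theta-iu)\dd u .
\]
Then $A_\e=a(\e D)$ on each horizontal line, and $Ae^{-k\theta}=a(k)e^{-k\theta}$. In the next two lemmas, $f*g(k)=\int_0^kf(k')g(k-k')\dd k'$.

\begin{lem}[inner equation]\label{lem:inner}
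There are $M\ge1$ and a holomorphic function $v$ on $\re\theta>M$ such that $|v/\theta-1|\le\frac12$ and
\begin{equation}\label{eq:inner}
v'=v\,A(1/v),\qquad v(\theta)=\theta-\beta\Lambda(\theta)+O(|\theta|^{-1/2}).
\end{equation}
Moreover, $1/v(\theta)=\int_0^\infty V(k)e^{-k\theta}\dd k$, where $V$ is absolutely continuous on bounded subintervals of $[0,\infty)$ and
\begin{equation}\label{eq:V}
kV=(aV)*V,\qquad |V(k)-1+\beta k\log k|\le Ck^{3/2}e^{Mk}.
\end{equation}
\end{lem}

\begin{proof}
We have $(A-1)f=Bf'$, where
\[
Bf(\theta)=\int(-iu)K(u)\int_0^1f(\theta-i\tau u)\dd\tau\dd u,\qquad B1=\beta .
\]
On the half-plane, $|\theta|\le(1+|u|)|\theta-i\tau u|$. Hence, with constants independent of $M$, the bound $|f|\le|\theta|^{-\nu}$ implies $|Bf|\le C_\nu|\theta|^{-\nu}$, and $|f'|\le|\theta|^{-\nu}$ implies $|Bf-\beta f|\le C_\nu|\theta|^{-\nu}$.

Write $v=\theta-\beta\Lambda(\theta)+h$ with $h(\theta)=-\int_0^\infty h'(\theta+\tau)\dd\tau$. The equation becomes
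\[
h'=\beta/\theta-v\,B(v'/v^2).
\]
We solve it in the unit ball of holomorphic $h'$ for the norm $\|h'\|_*=\sup|\theta|^{3/2}|h'|$. Note that $|h|\le C|\theta|^{-1/2}\|h'\|_*$. For $h=0$, the right side is $O(|\theta|^{-2}\log|\theta|)$, and so has norm $O(M^{-1/2}\log M)$. A change $\delta h$ changes the right side by at most $C|\theta|^{-5/2}\|\delta h'\|_*$. For large $M$ the map is therefore a contraction of the ball, which proves \eqref{eq:inner}.

Now $1/v=\theta^{-1}+\beta\Lambda(\theta)\theta^{-2}+O(|\theta|^{-5/2})$. The first two terms are the Laplace transform of $1-\beta k\log k$. The remainder is the Laplace transform of its Bromwich integral, which is $C^1$ in $k$. Taking that integral on $\re\theta=M+1/k$ bounds it by $Ck^{3/2}e^{Mk}$. Finally, $-(1/v)'=(1/v)A(1/v)$ is the Laplace transform of $kV=(aV)*V$.
\end{proof}

\begin{lem}[positivity of the Stokes constant]\label{lem:W}
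Problem \eqref{eq:W} has a unique continuous solution. It is positive on $[0,2\pi]$, and
\begin{equation}\label{eq:Stokes}
\int_0^{2\pi}a(k)\big(1-\chi(2\pi-k)\big)V(k)V(2\pi-k)\dd k=2\pi W(2\pi).
\end{equation}
\end{lem}

\begin{proof}
On $[0,\pi]$, $V$ solves \eqref{eq:W}. On $[\pi,2\pi]$, the problem is a linear Volterra equation of the second kind. This gives existence.

For two complex solutions, put $I(k)=\int_0^k|W-\tilde W|$. Then $I=o(k^2)$ and $kI'\le(2+Ck^{1/2})I$. So $k^{-2}e^{-2C\sqrt k}I$ is nonincreasing and tends to zero at $0$, whence $I=0$. In particular, $W$ is real. At a first zero of $W$ the integral in \eqref{eq:W} would be positive, so $W>0$.

Let $a_0=a\mathbf 1_{[0,\pi]}$ and $U=\mathbf 1_{(\pi,2\pi]}aV/k$, so that $aV=a_0W+kU$. Both $V-W$ and $U*W$ vanish on $[0,\pi]$ and solve
\[
kY=(a_0W)*Y+(kU)*W\quad\text{on }[0,2\pi].
\]
Hence $V-W=U*W$. By \eqref{eq:V}, the left side of \eqref{eq:Stokes} equals
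\[
2\pi V(2\pi)-\int_0^{2\pi}\frac{k}{\ell(k)}(\chi V)(k)\,(\chi V)(2\pi-k)\dd k .
\]
Since $\ell(2\pi-k)=\ell(k)$, folding this integral about $\pi$ turns it into $2\pi(U*W)(2\pi)$. This proves \eqref{eq:Stokes}.
\end{proof}

\section{Stability and Singularities of the PN Model}

By \eqref{eq:decay}, $\gamma'(\phi_0)\in H^1$. Eq.~\eqref{eq:PN} reads $\psi=\cH\gamma'(\phi_0)$. By induction, $\psi$ and $\gamma'(\phi_0)$ lie in every $H^j$. The same holds for $p:=\gamma''(\phi_0)-\gamma''(0)$, and
\begin{equation}\label{eq:p}
\int_\R p\,\psi\dd x=-2\pi\gamma''(0).
\end{equation}
The next statement is standard, and we include its short proof.

\begin{prop}[stability of PN model]\label{prop:PNstab}
If $f\in H^{1/2}$ and $f\perp\psi$, then $\|f\|^2\le C\langle\cL f,f\rangle$. For each integer $j\ge0$, the map $(f,\nu)\mapsto\cL f-\nu\psi$ is an isomorphism from $(H^{j+1}\cap\psi^\perp)\times\R$ onto $H^j$.
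\end{prop}

\begin{proof}
For $f\in C_c^\infty$, testing $\cL\psi=0$ with $f^2/\psi$ gives
\[
\langle\cL f,f\rangle=\frac1{2\pi}\iint\frac{\psi(x)\psi(x')}{(x-x')^2}\Big|\frac{f(x)}{\psi(x)}-\frac{f(x')}{\psi(x')}\Big|^2\dd x\dd x' .
\]
By Fatou's lemma, the left side dominates the right side for all $f\in H^{1/2}$. So $\cL\ge0$, with kernel spanned by $\psi$. Since $p$ vanishes at infinity, the essential spectrum is $[\gamma''(0),\infty)$, and zero is an isolated eigenvalue. Regularity follows from $|D|f=\cL f-\gamma''(\phi_0)f$.
\end{proof}

As $\phi_0''\perp\psi$, this defines $\phi_1$ and shows that it lies in every $H^j$.

Let $P_-$ be the projection onto negative frequencies, and set
\[
R_0=2P_-\gamma'(\phi_0),\qquad R_1=2P_-(\gamma''(\phi_0)\phi_1).
\]
These functions extend holomorphically to $\im z>0$. Together with all their derivatives, they are continuous on $\im z\geq0$ and tend to zero as $|z|\to\infty$ there. Since $D-|D|=-2P_-|D|$, Eqs.~\eqref{eq:PN} and \eqref{eq:phi1} give
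\begin{align}
D\phi_0+\gamma'(\phi_0)&=R_0,\label{eq:ode0}\\
D\phi_1+\gamma''(\phi_0)\phi_1&=\beta D\gamma'(\phi_0)+R_1.\label{eq:ode1}
\end{align}
We regard these as ordinary differential equations in the upper half-plane, with given right sides.

Assume A3. For $\omega=\pm im$, choose $\alpha$ so that $m^{-2}e^{\alpha-\omega\phi}$ is one of the two leading terms of $\gamma(\phi)$. With $q=e^{(\omega\phi-\alpha)/m}$,
\begin{equation}\label{eq:top}
\gamma'(\phi)=\frac{1+O(q)}{\omega q^m},\qquad\gamma''(\phi)=-\frac{1+O(q)}{q^m},
\end{equation}
where each $O(q)$ is a polynomial in $q$ without constant term.

\begin{prop}[singularities of PN solution]\label{prop:sing}
Suppose that A3 holds. There are $\zeta\in(0,\infty)$ and distinct points $z_j=x_j+i\zeta$, $1\le j\le N$, with $N\geq1$, such that the following holds. The functions $\phi_0$ and $\phi_1$ extend holomorphically to $0<\im z<\zeta$. They solve \eqref{eq:ode0}--\eqref{eq:ode1} there and are bounded outside any neighborhood of the $z_j$. Near $z_j$, with $t=i(z-z_j)$ and $\re t>0$,
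\begin{align}
\omega_j\phi_0&=\alpha_j+\log t+O(|t|^{1/m}),\label{eq:loc0}\\
\omega_j\phi_1&=-\frac{\beta\Lambda(t)+b_j}{t}+O\big(|t|^{1/m-1}\,|\log|t||\big),\label{eq:loc1}
\end{align}
where $(\omega_j,\alpha_j)$ is a pair as in \eqref{eq:top} and $b_j$ is given by \eqref{eq:bj}.
\end{prop}

\begin{proof}
1. Continuation. For each $x$, solve $\partial_y\phi=-\gamma'(\phi)+R_0(x+iy)$ with initial value $\phi_0(x)$. Let $Y(x)\in(0,\infty]$ be the maximal existence time. The function $w=\partial_y\phi-i\partial_x\phi$ solves $\partial_yw=-\gamma''(\phi)w$ and vanishes at $y=0$. So $\phi$ is a holomorphic extension of $\phi_0$. The linear equation \eqref{eq:ode1} extends $\phi_1$ to the same region in the same way.

By continuous dependence, $Y$ is lower semicontinuous and $Y(x)\to\infty$ as $|x|\to\infty$. Likewise, $\phi_0(x+iy)$ tends to $0$ as $x\to-\infty$ and to $2\pi$ as $x\to+\infty$, uniformly for bounded $y$. Put $\zeta=\min Y>0$.

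2. Finiteness of $\zeta$. Fix $z_*$ with $\im z_*>0$ and let $t=i(z-z_*)$, so that $D=-\partial_t$. By \eqref{eq:ode0} and \eqref{eq:top},
\begin{equation}\label{eq:q}
\partial_t(q^m)=P(t,q),
\end{equation}
where $P$ is a polynomial in $q$ with bounded holomorphic coefficients and $P(t,0)=1$.

Suppose that $\zeta=\infty$ and $\im z_*\ge1$. Let $r$ be a small fixed radius. If $|q^m|\le r/2$ at $z_*$, then \eqref{eq:q} gives $|q^m|\le3r$ and $|q^m-t|\le r/2+Cr^{1+1/m}<r$ on $|t|\le r$. By Rouch\'e's theorem $q^m$ would vanish somewhere, which is impossible for an exponential. Using both signs of $\omega$, we conclude that $\im\phi_0$ is bounded on $\im z\ge1$. By \eqref{eq:ode0}, so is $\phi_0'$.

Choose a small circle about $0$ on which $\gamma'\neq0$. By Step 1, for each $n$ there is a point $w_n$ with $\im w_n=n$ at which $\phi_0$ lies on this circle. A subsequence of $\phi_0(w_n+\cdot)$ converges to an entire function with bounded imaginary part, hence to a constant. But $|\phi_0'(w_n)|=|\gamma'(\phi_0(w_n))-R_0(w_n)|$ stays away from zero. This contradiction shows that $\zeta<\infty$.

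3. Form of a singularity. Let $Y(x_*)=\zeta$ and $z_*=x_*+i\zeta$. Since $\gamma'$ is bounded on horizontal strips, $\im\phi_0(x_*+iy)$ tends to $+\infty$ or $-\infty$ as $y\uparrow\zeta$. For one sign of $\omega$ we thus have $q\to0$ as $t\downarrow0$.

The equation $\mathrm dt/\mathrm dq=mq^{m-1}/P(t,q)$ is regular at $(0,0)$. It has a holomorphic first integral there, equal to $t$ on $q=0$. By \eqref{eq:q}, this integral is constant along $(t,q(t))$, and so it is zero. Hence $(t,q(t))$ lies on the solution through the origin, which has the form $t=q^m(1+O(q))$. We invert this relation and adjust $\alpha$ by a multiple of $2\pi i$. Then $\omega\phi_0-\alpha-\log t$ is a convergent power series in $t^{1/m}$ without constant term. By the identity theorem, this holds in a half-disc in $\re t>0$, and \eqref{eq:loc0} follows.

In particular, $Y(x)>\zeta$ for $x\ne x_*$ near $x_*$. The compact set $\{Y=\zeta\}$ is therefore finite. Boundedness of $\phi_0$ and $\phi_1$ away from the $z_j$ follows from Step 1 and compactness.

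4. The correction. By Step 3 and \eqref{eq:top}, both $-\gamma''(\phi_0)$ and $\omega\partial_t\phi_0$ equal $t^{-1}(1+O(|t|^{1/m}))$. So \eqref{eq:ode1} has an integrating factor $I=t(1+O(|t|^{1/m}))$, and
\[
\partial_t(I\omega\phi_1)=I\big(\beta\gamma''(\phi_0)\,\omega\partial_t\phi_0-\omega R_1\big)=-\beta/t+O(|t|^{1/m-1}).
\]
Integration gives \eqref{eq:loc1} with some constant $b_j$. Dividing by $\omega\phi_0'=i\omega\partial_t\phi_0$ gives \eqref{eq:bj}.
\end{proof}

\section{Consistency of the PN Model Beyond All Orders}

In this section we correct the PN solution until its residual in the lattice equation contains only very short waves. We then compute the force that this residual exerts on the dislocation. From now on, $\e$ is sufficiently small.

\begin{prop}[band-limited profile]\label{prop:Phi}
There is a real function $\Phi$ such that
\begin{equation}\label{eq:Phi}
|D|\Phi+a(\e|D|)\gamma'(\Phi)=0,\qquad\|\Phi-\phi_0-\e\phi_1\|_{H^3}\le C\e^2 .
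\end{equation}
The functions $\Phi'$ and $\gamma'(\Phi)$ are bounded in every $H^j$, uniformly in $\e$. The residual is
\begin{equation}\label{eq:r}
r:=T_\e\Phi+\gamma'(\Phi)=\big(1-\chi(\e|D|)\big)\gamma'(\Phi),
\end{equation}
and $\cE:=\|r\|_{H^3}$ is $O(\e^j)$ for every $j$.
\end{prop}

\begin{proof}
Put $\Phi=\phi_0+w$ with $w\perp\psi$. We first solve the equation with $\nu\psi$ on its right side, that is,
\[
\cL w-\nu\psi=-\big(\gamma'(\phi_0+w)-\gamma'(\phi_0)-\gamma''(\phi_0)w\big)+\big(1-a(\e|D|)\big)\gamma'(\phi_0+w).
\]
The operator $1-a(\e|D|):H^3\to H^2$ has norm $O(\e)$. Proposition \ref{prop:PNstab} and the contraction principle give a solution with $\|w\|_{H^3}+|\nu|\le C\e$. We have $|1-a(k)-\beta k|\le Ck^2$ and $|D|\gamma'(\phi_0)=\phi_0''$. So the right side is $\e\beta\phi_0''+O(\e^2)$ in $H^2$, which gives the estimate in \eqref{eq:Phi}.

To see that $\nu=0$, pair $\cH\Phi'+a(\e|D|)\gamma'(\Phi)=\nu\psi$ with $\cH\gamma'(\Phi)$. The first term gives $\int\Phi'\gamma'(\Phi)\dd x=0$. The second term vanishes by antisymmetry. The right side gives $\nu(\|\psi\|^2+O(\e))$.

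Thus $\Phi'=\cH a(\e|D|)\gamma'(\Phi)$, and the $H^j$ bounds follow by induction. Eq.~\eqref{eq:r} follows from \eqref{eq:Tf}. The last claim holds because $\hat r$ vanishes for $|\xi|<3\pi/(2\e)$.
\end{proof}

The quantity to be computed is
\begin{equation}\label{eq:F}
F(s)=\langle[r]_s,[\Phi']_s\rangle_\e .
\end{equation}
Assume A3 for the rest of this section. Since $\Phi'\in L^2$ has compact spectrum, $\Phi$ is entire. For fixed $\e$, the difference $\Phi(\cdot+iy)-\Phi$ is bounded in each $H^j$ for bounded $y$. By the Paley--Wiener theorem, the transform of $\gamma'(\Phi(\cdot+iy))$ is $e^{\xi y}\widehat{\gamma'(\Phi)}(\xi)$. From \eqref{eq:Phi} and analytic continuation,
\begin{equation}\label{eq:evol}
D\Phi+A_\e\gamma'(\Phi)=R_\e\quad(\im z\ge0),\qquad R_\e=\big(a(\e D)+a(-\e D)\big)P_-\gamma'(\Phi).
\end{equation}
Since $a(k)+a(-k)=2+O(k^2)$, we have
\begin{equation}\label{eq:R}
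R_\e=R_0+\e R_1+O(\e^2)
\end{equation}
in $H^1(\R)$. All three functions have negative spectrum, so \eqref{eq:R} holds uniformly on $\im z\ge0$.

We treat \eqref{eq:evol} as an evolution equation in $y$. The next lemma shows that an error grows no faster than the inverse distance to the singular line. We write $\|f\|_y=\sup_x|f(x+iy)|$.

\begin{lem}[propagation of errors]\label{lem:prop}
Let $d=y_*-y$ satisfy $\e\le d\le C_0$ on an interval $[y_0,y_1]\subset[0,\infty)$. Let $\Psi$ be a bounded $C^1$ function on the corresponding strip, not necessarily holomorphic. Suppose that
\begin{equation}\label{eq:hyp}
e^{m|\im\Psi|}+|\partial_x\Psi|\le \frac{C_0}d,\qquad
|\gamma''(\Psi)|\le\frac{1+C_0d^{1/m}+C_0(\e/d)^{1/2}}{d}.
\end{equation}
Suppose also that $\|\partial\Psi+A_\e\gamma'(\Psi)-R_\e\|_y\le f(y)$ for both $\partial=\partial_y$ and $\partial=i\partial_x$, where $f$ is continuous. Put
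\[
h(y)=\frac1{d(y)}\Big(d(y_0)\|\Phi-\Psi\|_{y_0}+\int_{y_0}^yd(y')f(y')\dd y'\Big).
\]
If $\sup h+\int_{y_0}^{y_1}(h/d)\dd y$ is below a small constant, then $\|\Phi-\Psi\|_y\le Ch(y)$ on $[y_0,y_1]$. Both constants depend only on $C_0$, $\gamma$ and $K$.
\end{lem}

\begin{proof}
Let $\eta=\Phi-\Psi$, $n(y)=\|\eta\|_y$ and $g=\gamma'(\Phi)-\gamma'(\Psi)$. Consider the largest interval starting at $y_0$ on which $n\le1$ and $\int n/d\le1$. There,
\[
\|g\|_y\le\big(\|\gamma''(\Psi)\|_y+Cn/d\big)n .
\]
Subtracting the equations with $\partial=i\partial_x$ gives $\|\partial_x\eta\|_y\le Cn/d+f$. Since
\[
\partial_xg=(\gamma''(\Phi)-\gamma''(\Psi))\partial_x\Psi+\gamma''(\Phi)\partial_x\eta,
\]
we obtain $\|\partial_xg\|_y\le Cn/d^2+Cf/d$. Also, $\|A_\e g\|_y\le\|g\|_y+C\e\|\partial_xg\|_y$. The equations with $\partial=\partial_y$ now give
\[
\|\partial_y\eta\|_y\le\frac{1+Cd^{1/m}+C(\e/d)^{1/2}+Cn}{d}\,n+Cf .
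\]
Apart from the term $1/d$, the coefficient of $n$ has a bounded integral. Gronwall's inequality yields $n\le Ch$. By the smallness assumption, $n\le\frac12$ and $\int n/d\le\frac12$, so the interval is all of $[y_0,y_1]$.
\end{proof}

The lattice moves the singular line by a distance of order $\e|\log\e|$. This shift produces the power $\e^{2\pi\beta}$. Set
\begin{equation}\label{eq:ye}
M_1=M+1+2\max_j|b_j|,\qquad y_\e=\zeta-\beta\e\log\e-M_1\e .
\end{equation}

\begin{prop}[spectrum at lattice wave numbers]\label{prop:spec}
Suppose that A3 holds. The function $\Gamma(k)=e^{ky_\e/\e}\,\widehat{\gamma'(\Phi)}(k/\e)$ satisfies
\begin{equation}\label{eq:Gamma}
\Gamma(k)=\mathbf 1_{\{k>0\}}V(k)e^{-M_1k}\sum_{j=1}^N\frac{e^{kb_j+ikx_j/\e}}{\omega_j}+O(\e^\kappa)\quad\text{in }L^2(\R,\mathrm dk).
\end{equation}
\end{prop}

\begin{proof}
Let $\lambda=|\log\e|$ and $\delta=\e^{1-2\kappa}$. Note that $\e\lambda^2\ll\delta\ll\sqrt\e$ and $\e^{1/(2m)}=\e^{5\kappa}$.

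1. Outer region. On $0\le y\le\zeta-\delta$, take $d=\zeta-y$ and $\Psi=\phi_0+\e\phi_1$. Proposition \ref{prop:sing} and Eqs.~\eqref{eq:ode0}--\eqref{eq:top} give
\begin{gather*}
e^{m|\im\phi_0|}+|\phi_0'|+d|\phi_0''|\le C/d,\qquad|\phi_1|+d|\phi_1'|\le C\lambda/d,\\
|\gamma''(\phi_0)|\le(1+Cd^{1/m})/d .
\end{gather*}
Since $\e\lambda/d\le(\e/d)^{1/2}$, the bounds \eqref{eq:hyp} hold. Taylor's formula gives
\begin{align*}
\gamma'(\Psi)&=\gamma'(\phi_0)+\e\gamma''(\phi_0)\phi_1+O(\e^2\lambda^2d^{-3}),\\
A_\e\gamma'(\phi_0)&=\gamma'(\phi_0)-\e\beta D\gamma'(\phi_0)+O(\e^2d^{-3}),\\
A_\e(\gamma''(\phi_0)\phi_1)&=\gamma''(\phi_0)\phi_1+O(\e\lambda d^{-3}).
\end{align*}
By \eqref{eq:ode0}, \eqref{eq:ode1} and \eqref{eq:R}, we may take $f=C\e^2\lambda^2d^{-3}$. The initial error is $O(\e^2)$. Lemma \ref{lem:prop} gives
\begin{equation}\label{eq:outer}
\|\Phi-\phi_0-\e\phi_1\|_y\le C(\e\lambda/d)^2,\qquad0\le y\le\zeta-\delta .
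\end{equation}

2. Inner approximation. Now let $y_0=\zeta-\delta$, $y_1=y_\e$ and $d=\zeta-\beta\e\log\e-y$. Then $M_1\e\le d\le2\delta$ on $[y_0,y_1]$. Define
\begin{gather*}
\theta_j=\frac{i(z-z_j)}\e-\beta\log\e-b_j=\frac{d+i(x-x_j)}{\e}-b_j,\\
\Psi_j=\frac{\alpha_j+\log(\e v(\theta_j))}{\omega_j},\qquad G_j=\frac1{\omega_j\e v(\theta_j)},\qquad G=\sum_jG_j,
\end{gather*}
with the principal logarithm. We have $\re\theta_j\ge M+1$. Lemma \ref{lem:inner} gives
\begin{equation}\label{eq:innerbounds}
\begin{gathered}
D\Psi_j+A_\e G_j=0,\qquad |\e v(\theta_j)|\asymp d+|x-x_j|,\\
|\Psi_j'|\le \frac C{|\e v(\theta_j)|},\qquad\frac1{|\e v(\theta_j)|}\le\frac{1+C(\e/d)^{1/2}}d .
\end{gathered}
\end{equation}
For $\phi=\Psi_j$, the quantity $q^m$ in \eqref{eq:top} is $\e v(\theta_j)$.

Let $\vartheta_j(x)$ be a smooth cutoff with values in $[0,1]$ and derivative $O(\e^{-1/2})$, equal to one for $|x-x_j|\le\sqrt\e$ and to zero for $|x-x_j|\ge2\sqrt\e$. Take
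\[
\Psi=\sum_j\vartheta_j\Psi_j+\Big(1-\sum_j\vartheta_j\Big)\phi_0(x+iy_0).
\]
Where $|x-x_j|\le\sqrt\e$, we have $\Psi=\Psi_j$. There \eqref{eq:top} and \eqref{eq:innerbounds} give \eqref{eq:hyp} and
\begin{equation}\label{eq:near}
|\gamma'(\Psi_j)-G_j|\le C\e^{5\kappa}|G_j|,
\end{equation}
while $G_l$ and $A_\e G_l$ are bounded for $l\ne j$.

Where $\sqrt\e\le|x-x_j|\le2\sqrt\e$, both $\omega_j\Psi_j$ and $\omega_j\phi_0(x+iy_0)$ equal $\log\sqrt\e+O(1)$. Hence, where $|x-x_j|\ge\sqrt\e$ for all $j$,
\[
e^{m|\im\Psi|}+|\partial_x\Psi|+|\partial_y\Psi|+|G|+|A_\e G|\le C\e^{-1/2}\le 1/d .
\]
Thus \eqref{eq:hyp} holds on the whole strip. Also, for both choices of $\partial$,
\[
\gamma'(\Psi)=G+O(\e^{5\kappa-1}),\qquad\partial\Psi+A_\e G=O(\e^{-1/2}).
\]
Since $R_\e$ is bounded and $5\kappa\le\frac12$, we may take $f=C\e^{5\kappa-1}$.

3. Matching. Let $y=y_0$ and $|x-x_j|\le2\sqrt\e$. Then $t=i(z-z_j)$ satisfies $\delta\le|t|\le3\sqrt\e$, and $\Lambda(\theta_j)=\Lambda(t)-\log\e+O(\e\lambda/\delta)$. In the expansion \eqref{eq:inner} the two terms containing $\log\e$ cancel, and
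\[
\log(\e v(\theta_j))=\log t-\e\,\frac{\beta\Lambda(t)+b_j}t+O\big((\e\lambda/\delta)^2+(\e/\delta)^{3/2}\big).
\]
Comparison with \eqref{eq:loc0} and \eqref{eq:loc1} gives $\Psi_j=\phi_0+\e\phi_1+O(\e^{3\kappa})$. Where $|x-x_j|\ge\sqrt\e$ for all $j$, we have $\e\phi_1=O(\lambda\sqrt\e)$. Together with \eqref{eq:outer}, this gives $\|\Phi-\Psi\|_{y_0}\le C\e^{3\kappa}$. Therefore
\[
h\le C(\delta\e^{3\kappa}+\delta^2\e^{5\kappa-1})/d\le C\e^{1+\kappa}/d,
\]
and Lemma \ref{lem:prop} yields
\begin{equation}\label{eq:innererr}
\|\Phi-\Psi\|_y\le C\e^\kappa,\qquad y_0\le y\le y_\e .
\end{equation}

4. Far field. Let $X=1+\max_j|x_j|$. Let $\vartheta$ be a smooth cutoff equal to zero for $|x|\le X$ and to one for $|x|\ge X+1$. Put $g=\gamma'(\Phi(\cdot+iy))$ for $0\le y\le y_\e$. By \eqref{eq:outer} and \eqref{eq:innererr}, $\Phi$ is uniformly bounded on the support of $\vartheta$, and $|g|\le C/\e$ everywhere. Thus $\|g\|\le\|\vartheta g\|+C/\e$.

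We have $\partial_yg=\gamma''(\Phi)(R_\e-A_\e g)$. The commutator of $A_\e$ with $\vartheta$ has norm $O(\e)$ on $L^2$, so
\[
\|\partial_y(\vartheta g)\|\le C\big(1+\|\vartheta g\|+\e\|g\|\big)\le C(1+\|\vartheta g\|).
\]
Hence $\|\vartheta g\|\le C$.

5. Conclusion. Let $y=y_\e$. For $|x-x_j|\le\sqrt\e$, Eqs.~\eqref{eq:near} and \eqref{eq:innererr} give $|g-G|\le C\e^\kappa|G_j|$, and $\|G_j\|\le C\e^{-1/2}$. On the rest of the line, both $g$ and $G$ have $L^2$ norm $O(\e^{-1/4})$. For $g$ this follows from Step 4 and the bound $|g|\le C\sum_j|x-x_j|^{-1}$ for $|x|\le X+1$. Thus
\[
\|g-G\|\le C\e^{\kappa-1/2}.
\]
On this line $\theta_j=M_1-b_j+i(x-x_j)/\e$. By the Laplace representation of $1/v$, the main term in \eqref{eq:Gamma} is $\hat G(k/\e)$, while $\Gamma(k)=\hat g(k/\e)$. Plancherel's theorem completes the proof.
\end{proof}

\begin{prop}[lattice force]\label{prop:force}
Suppose that A3 holds. Then $\cE\le e^{-4\pi\zeta/(3\e)}$, and
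\[
\frac{\e}{2\pi}F(s)=\Sigma_\e\Big(\im\big(Z_\e e^{2\pi is}\big)+O(\e^\kappa)\Big)\quad\text{in }C^1(\R).
\]
\end{prop}

\begin{proof}
Since $\gamma'(\Phi)$ is real on $\R$, Proposition \ref{prop:spec} gives $\|e^{|\xi|y_\e}\widehat{\gamma'(\Phi)}\|\le C\e^{-1/2}$. Recall that
\[
\hat r=\big(1-\chi(\e|\xi|)\big)\widehat{\gamma'(\Phi)},\qquad\widehat{\Phi'}=i\sgn(\xi)\,a(\e|\xi|)\,\widehat{\gamma'(\Phi)} .
\]
The bound on $\cE$ follows, because $\hat r$ vanishes for $|\xi|<3\pi/(2\e)$ and $y_\e\to\zeta$.

Poisson summation gives
\[
F(s)=2\pi\sum_{l\in\Z}F_le^{2\pi ils},\qquad F_l=(\hat r*\widehat{\Phi'})(2\pi l/\e)=\overline{F_{-l}} .
\]
The integrand of $F_0$ is odd, so $F_0=0$. By the Cauchy--Schwarz inequality, $|F_l|\le C\e^{-1}e^{-2\pi|l|y_\e/\e}$. The terms with $|l|\ge2$ are therefore $O(e^{-3\pi\zeta/\e})$ in $C^1$. Finally,
\[
F_1=\frac i\e\,e^{-2\pi y_\e/\e}\int_\R\sgn(k)\,a(|k|)\big(1-\chi(|2\pi-k|)\big)\Gamma(k)\Gamma(2\pi-k)\dd k .
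\]
Insert \eqref{eq:Gamma}. The error terms contribute $O(\e^\kappa)$ to the integral. The product of the main terms is supported in $[0,2\pi]$. A product coming from two different singularities has the factor $e^{ik(x_j-x_l)/\e}$ and a fixed absolutely continuous amplitude, so its integral is $O(\e)$. For the remaining products, we use $\omega_j^2=-m^2$, \eqref{eq:Stokes} and \eqref{eq:ye}. The result is
\[
F_1=-\frac{2\pi iW(2\pi)}{m^2\e}\,\e^{2\pi\beta}e^{-2\pi\zeta/\e}\big(Z_\e+O(\e^\kappa)\big),
\]
which proves the proposition.
\end{proof}

\section{Stability of the Atomistic Model}

The linearized lattice operator $\cL_s=T_\e+[\gamma''(\phi_0)]_s$ is nearly singular in the direction of translation. We recover invertibility by treating the far-field constant $c$, and hence the applied stress, as an unknown. Let
\[
X_s=\{\eta\in L^2_\e:\langle\eta,[\psi]_s\rangle_\e=0\}.
\]

\begin{prop}[stability of atomistic model]\label{prop:stab}
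For all $s\in\R$ and $\eta\in X_s$,
\begin{equation}\label{eq:coer}
\|\eta\|_\e^2\le C\langle\cL_s\eta,\eta\rangle_\e .
\end{equation}
The map $(\eta,c)\mapsto\cL_s\eta+c[p]_s$ from $X_s\times\R$ to $L^2_\e$ has an inverse bounded uniformly in $s$ and $\e$.
\end{prop}

\begin{proof}
1. Suppose that \eqref{eq:coer} fails. Then there are sequences $\e\to0$, $s$ and $\eta\in X_s$ with $\|\eta\|_\e=1$ and $\limsup\langle\cL_s\eta,\eta\rangle_\e\le0$. Let $f\in L^2$ have spectrum in $[-\pi/\e,\pi/\e]$ and satisfy $[f]_s=\eta$. Then $\|f\|=1$ and $\langle T_\e\eta,\eta\rangle_\e=\langle T_\e f,f\rangle$.

Since $\ell(k)\asymp|k|$ on $[-\pi,\pi]$, the functions $f$ are bounded in $H^{1/2}$, and $\|f'\|\le C\e^{-1/2}$. By \eqref{eq:quad},
\[
\langle f,\psi\rangle\to0,\qquad\langle[p]_s\eta,\eta\rangle_\e-\int pf^2\dd x\to0 .
\]
Let $f_*$ be a weak limit in $H^{1/2}$ along a subsequence. Then $f_*\perp\psi$ and $\|f_*\|\le1$, and $\int pf^2\to\int pf_*^2$ by Rellich's theorem. The nonnegative symbol of $T_\e$ converges locally uniformly to $|\xi|$. By weak lower semicontinuity,
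\[
0\ge\langle\cL f_*,f_*\rangle+\gamma''(0)(1-\|f_*\|^2).
\]
This contradicts Proposition \ref{prop:PNstab}.

2. We have $\cL\psi=0$ and $|\ell(k)-|k||\le Ck^2$ on $\R$. Hence $\|\cL_s[\psi]_s\|_\e\le C\e$. By \eqref{eq:p} and \eqref{eq:quad},
\[
\langle\cL_s\eta+c[p]_s,[\psi]_s\rangle_\e=-2\pi\gamma''(0)c+O(\e)(\|\eta\|_\e+|c|).
\]
With respect to $L^2_\e=X_s\oplus\R[\psi]_s$, the map is thus triangular up to an error $O(\e)$. By Step 1, its diagonal blocks have uniformly bounded inverses.
\end{proof}

\section{Existence, Convergence and the Peierls Stress}

\begin{proof}[Proof of Theorem \ref{thm:1}]
1. Existence. For any dislocation solution, $T_\e\phi\in L^2_\e$. Letting $n\to-\infty$ in \eqref{eq:scaled} gives $\sigma=\e\gamma'(c)$. We look for $\phi=[\Phi]_s+c+\eta$ with $\eta\in X_s$. By \eqref{eq:r}, Eq.~\eqref{eq:scaled} becomes
\begin{equation}\label{eq:eta}
T_\e\eta+\gamma'([\Phi]_s+c+\eta)-\gamma'([\Phi]_s)-\gamma'(c)=-[r]_s .
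\end{equation}
Write the left side as $\cL_s\eta+c[p]_s+\mathcal N(\eta,c)$, so that $\mathcal N(0,0)=0$. The derivative $\partial_\eta\mathcal N$ is multiplication by a sequence of size $O(\e+|c|+\|\eta\|_\infty)$. Moreover,
\[
\partial_c\mathcal N=\gamma''([\Phi]_s+c+\eta)-\gamma''(c)-[p]_s
\]
has $L^2_\e$ norm $O(\e+|c|+\|\eta\|_\e)$. Here we used that, by periodicity and \eqref{eq:decay}, $|\gamma''(\phi_0+c)-\gamma''(c)-p|\le C|c|/(1+|x|)$. Varying first $\eta$ and then $c$, we obtain
\begin{multline}\label{eq:Lip}
\|\mathcal N(\eta,c)-\mathcal N(\tilde\eta,\tilde c)\|_\e\\
\le C\big(\e+|c|+|\tilde c|+\|\eta\|_\infty+\|\tilde\eta\|_\infty+\|\tilde\eta\|_\e\big)\big(\|\eta-\tilde\eta\|_\e+|c-\tilde c|\big).
\end{multline}
Recall that $\|\eta\|_\infty\le\e^{-1/2}\|\eta\|_\e$ and that $\cE=O(\e^j)$ for all $j$. Proposition \ref{prop:stab} and the contraction principle give a solution with
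\[
\|\eta\|_\e+|c|\le C\cE .
\]
Take this solution as $(\tilde\eta,\tilde c)$ in \eqref{eq:Lip}. It follows that it is the only solution in $X_s\times\R$ with $\|\eta\|_\infty+|c|\le\rho_1$, where $\rho_1>0$ is independent of $\e$.

This defines $\phi^s$, $c(s)$ and $\sigma(s)=\e\gamma'(c(s))$. They are smooth in $s$ by the implicit function theorem. Parts 1 and 2 follow from this uniqueness, the bound on $\cE$ and \eqref{eq:Phi}.

2. The applied stress. Let a dot denote $\mathrm d/\mathrm ds$. Differentiating \eqref{eq:eta} gives
\[
\big(T_\e+\gamma''(\phi^s)\big)\dot\eta+\big(\gamma''(\phi^s)-\gamma''(c)\big)\dot c=\e[r']_s+\e\big(\gamma''(\phi^s)-\gamma''([\Phi]_s)\big)[\Phi']_s .
\]
The right side is $O(\cE)$ in $L^2_\e$. Differentiating the constraint gives $\langle\dot\eta,[\psi]_s\rangle_\e=O(\cE)$. The operator on the left differs by $O(\e)$ from that of Proposition \ref{prop:stab}. Hence $\|\dot\eta\|_\e+|\dot c|\le C\cE$.

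Now write \eqref{eq:eta} as
\[
\big(T_\e+[\gamma''(\Phi)]_s\big)\eta+c\,[\gamma''(\Phi)-\gamma''(0)]_s+\Theta=-[r]_s .
\]
Pointwise, the remainder satisfies
\[
|\Theta|\le C\big(|\eta|^2+|c||\eta|+c^2\operatorname{dist}([\Phi]_s,2\pi\Z)\big).
\]
This bound, and the corresponding Taylor estimate for $\dot\Theta$, give $\|\Theta\|_\e+\|\dot\Theta\|_\e\le C\e^{-1/2}\cE^2$. We pair the equation with $[\Phi']_s$ and use $(T_\e+\gamma''(\Phi))\Phi'=r'$:
\[
\langle\eta,[r']_s\rangle_\e+c\,\langle[\gamma''(\Phi)-\gamma''(0)]_s,[\Phi']_s\rangle_\e+\langle\Theta,[\Phi']_s\rangle_\e=-F(s).
\]
The first and third terms are $O(\e^{-1/2}\cE^2)$ in $C^1$. By \eqref{eq:quad}, the coefficient of $c$ is $-2\pi\gamma''(0)+O(\e)$ in $C^1$. Therefore
\begin{equation}\label{eq:sigmaF}
\sigma(s)=\frac\e{2\pi}\big(1+O(\e)\big)F(s)+O(\cE^2),
\end{equation}
with both error terms measured in $C^1(\R)$.

3. Stability and energy. Let $\mathcal M=T_\e+\gamma''(\phi^s)$, $w=-\e^{-1}\partial_s(\phi^s-c)$ and $\mu=\dot c/\e$. Then $\mu\to0$, and $\mu$ has the sign of $\sigma'(s)$. By Step 2 and the derivative of \eqref{eq:scaled}, we have in $L^2_\e$
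\[
w=[\psi]_s+O(\e),\qquad\mathcal Mw=\mu\big([p]_s+O(\e)\big).
\]
Hence $\langle\mathcal Mw,w\rangle_\e=-\mu(2\pi\gamma''(0)+O(\e))$, and $\phi^s$ is unstable if $\mu>0$. If $\mu<0$, write any element of $L^2_\e$ as $f=\tau w+\eta$ with $\eta\in X_s$. By \eqref{eq:coer},
\[
\langle\mathcal Mf,f\rangle_\e\ge\pi\gamma''(0)|\mu|\tau^2-C|\mu||\tau|\|\eta\|_\e+C^{-1}\|\eta\|_\e^2 .
\]
This form is positive definite because $\mu$ is small. Part 3 follows.

By \eqref{eq:Ediff} and \eqref{eq:scaled},
\[
\frac{\mathrm d}{\mathrm ds}E[\phi^s-c]=-\e\big\langle\gamma'(c)-\gamma'(\phi^s)+\gamma'(\phi^s-c),w\big\rangle_\e .
\]
The first factor in the inner product is $-c([p]_s+O(\e))$. So the derivative equals $-2\pi\sigma(s)(1+O(\e))$. By \eqref{eq:antisym}, a lattice translation does not change $E$. The derivative thus has mean zero over a period, and $\sigma$ must vanish somewhere. This proves part 4.

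4. Solutions near the PN solution. Let $\phi$ be a dislocation solution with $\|\phi-[\phi_0]_{s_0}\|_\infty\le\rho$, and let $\e\le\rho$. Then $|c|\le\rho$. By \eqref{eq:decay},
\[
\langle\phi-c-[\Phi]_s,[\psi]_s\rangle_\e=\langle[\phi_0]_{s_0}-[\phi_0]_s,[\psi]_s\rangle_\e+O(\rho).
\]
For $\e|s-s_0|\le1$, the first term on the right has the sign of $s-s_0$ and modulus at least $C^{-1}\e|s-s_0|$. Hence the left side vanishes for some $s$ with $\e|s-s_0|\le C\rho$. Then $\eta=\phi-c-[\Phi]_s$ lies in $X_s$, and $\|\eta\|_\infty+|c|\le C\rho$. If $C\rho\le\rho_1$, Step 1 gives $\phi=\phi^s$.

5. Nondecreasing solutions. Consider nondecreasing dislocation solutions along a sequence $\e\to0$. By Step 4, it suffices to show that a subsequence approaches translates of $\phi_0$ uniformly.

Let $f=\nabla\phi/\e$, so that $\|f\|_{L^1_\e}=2\pi$. The sequence $g=\cH_{\rm a}f=\gamma'(c)-\gamma'(\phi)$ is uniformly bounded. By Proposition \ref{prop:reduction},
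\[
\|f\|_\e^2\le C\|g\|_\e^2\le C\|g\|_{L^{3/2}_\e}^{3/2}\le C\|f\|_{L^{3/2}_\e}^{3/2}\le C\|f\|_{L^1_\e}^{1/2}\|f\|_\e .
\]
Thus $\|f\|_\e\le C$ and $\|\nabla\phi\|_\infty\le C\sqrt\e$. By \eqref{eq:antisym},
\[
4\pi\gamma'(c)=\sum_n\gamma'(\phi_n)(\phi_{n+1}-\phi_{n-1}).
\]
The right side consists of two Riemann sums for $\int_c^{c+2\pi}\gamma'=0$. So $\gamma'(c)\to0$, and hence $c\to0$.

Interpolate $\phi$ linearly on $\e\Z$, and translate it so that its value at $0$ is $c_0$. A subsequence converges locally uniformly to a nondecreasing $\bar\phi$ with values in $[0,2\pi]$, and the derivatives converge weakly in $L^2$. The symbol of $\cH_{\rm a}$ is $i\sgn k+O(|k|)$. Testing the equation with samples of $C_c^\infty$ functions therefore gives $\cH\bar\phi'+\gamma'(\bar\phi)=0$.

Since $\gamma'(\bar\phi)\in L^2$ and $\bar\phi(0)=c_0$, we have $\bar\phi(-\infty)=0$. Pairing the equation with $\bar\phi'$ gives $\gamma(\bar\phi(+\infty))=0$, so $\bar\phi(+\infty)=2\pi$. The function $\bar\phi$ is smooth, by the induction at the start of Section 4. At a zero of $\bar\phi'$ we would have $|D|\bar\phi'<0$, contrary to the differentiated equation. So $\bar\phi'>0$, and $\bar\phi$ is a translate of $\phi_0$. The functions are monotone and their limits at infinity converge, so the convergence is uniform on $\R$.
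\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Proposition \ref{prop:force}, $\cE^2\le e^{-8\pi\zeta/(3\e)}=o(\e\Sigma_\e)$. Inserting the formula for $F$ into \eqref{eq:sigmaF} gives \eqref{eq:main}. By Theorem \ref{thm:1}, $\sigma_{\rm P}=\max_s|\sigma(s)|$, which gives the first formula in \eqref{eq:mainP}.

As a function of $1/\e$, $Z_\e$ is a finite exponential sum with distinct frequencies. The mean value of $|Z_\e|^2$ is therefore $\sum_je^{4\pi\re b_j}>0$. Since $W(2\pi)>0$, the second formula follows.

Finally, let $C_1$ be large and suppose that $|Z_\e|>C_1\e^\kappa$. Consider a maximal interval on which $\re(Z_\e e^{2\pi is})\le-C_1\e^\kappa$. By \eqref{eq:main}, $\sigma'<0$ there, and $\sigma$ takes every value with $|\sigma|\le\Sigma_\e(|Z_\e|-2C_1\e^\kappa)$. These solutions are stable by Theorem \ref{thm:1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sine}]
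Here $m=N=1$ and $z_1=i$. The appendix shows that $b_1=\beta/2$, so $Z_\e=e^{\pi\beta}$. Theorem \ref{thm:2} gives the formula for $\sigma_{\rm P}$, and $\sigma(s)=\sigma_{\rm P}(\sin2\pi s+O(\e^{1/10}))$ in $C^1$. Thus $\sigma$ has exactly two zeros per period. The zero near $0$ is unstable and the zero near $\frac12$ is stable. Integrating part 4 of Theorem \ref{thm:1} between them gives the barrier.
\end{proof}

\section*{Appendix: The constants $\beta$ and $b_1$ in the examples}

{\bf Square lattice.} Let $Q^\pm$ be twice the sum of the squared differences over nearest neighbor bonds. Assumption A1 is immediate. With $\varsigma=|\sin(k/2)|$,
\[
Q_k[u]=2\sum_{j\ge0}\big(4\varsigma^2|u_j|^2+|u_{j+1}-u_j|^2\big).
\]
The minimizer is $u_j=\varrho^ju_0$ with $\varrho=(\sqrt{1+\varsigma^2}-\varsigma)^2$, and $S_k=2(4\varsigma^2+1-\varrho)$. Hence
\[
\ell(k)=2\varsigma\big(\varsigma+\sqrt{1+\varsigma^2}\big)=|k|+\tfrac12k^2+O(|k|^3).
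\]

{\bf Triangular lattice.} Let $Q^\pm$ be the sum of the squared linearized elongations of the nearest neighbor bonds. Assign half of each bond to each adjacent triangle. The triangles then give the isotropic elastic form of the piecewise affine interpolant, with both Lam\'e constants equal to $\sqrt3/4$. Korn's inequality in a half-plane gives A1. Half of each surface bond is left over.

In the continuum, a half-plane with shear modulus $\sqrt3/4$ and Poisson ratio $1/4$ has tangential stiffness $|k|/\sqrt3$ when its normal displacement is free. Passing to piecewise affine fields changes the minimum by $O(|k|^3)$. Indeed, the interpolation error of the continuum minimizer has energy $O(|k|^3)$, and the cross term pairs a traction $O(|k|)$ with a boundary error $O(k^2)$. The leftover surface bonds add $2\sin^2(k/2)$. Each half therefore has tangential stiffness $|k|/\sqrt3+k^2/2+O(|k|^3)$. After the normalization \eqref{eq:beta}, $\beta=\sqrt3/2$.

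{\bf Sinusoidal force law.} Here $\psi=2/(1+x^2)$, $\hat\psi=e^{-|\xi|}$ and $\cL=|D|+1-\psi$. With $\hat\phi_1=-i\beta h$ and $h$ odd, Eq.~\eqref{eq:phi1} becomes
\[
(1+|\xi|)h-e^{-|\cdot|}*h=\xi e^{-|\xi|}.
\]
Define odd functions $h$ and $g$ by setting, for $\xi>0$,
\[
h=e^{-\xi}\Big(\log(1+\xi)+\frac{\xi}{2(1+\xi)}\Big),\qquad g=e^{-\xi}\Big((1+\xi)\log(1+\xi)-\frac\xi2\Big).
\]
Then $g\in C^1(\R)$ and $g-g''=2h$, so $g=e^{-|\cdot|}*h$. Also $(1+|\xi|)h-g=\xi e^{-|\xi|}$, so $h$ is the solution. As $t\downarrow0$,
\[
\phi_1(i-it)=-i\beta\int_0^\infty h(\xi)e^{(1-t)\xi}\dd\xi+O(1)=\frac{i\beta}t\Big(\Lambda(t)+\frac12+o(1)\Big).
\]
Since $\phi_0'(i-it)=2/(t(2-t))$, Eq.~\eqref{eq:bj} gives $b_1=\beta/2$.

\end{document}
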